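\documentclass[reqno]{amsart}
\usepackage{amsthm, amsmath, amsfonts, amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\nms}[1]{\| #1 \|}
\newcommand{\lsm}{\lesssim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\keywords{$l^2$ decoupling, Fefferman--C\'ordoba orthogonality}
\subjclass[2020]{Primary 42B15; Secondary 11L07}
\title[Decoupling without induction]{$l^2$ decoupling for the parabola without induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove $l^2L^6$ decoupling for the parabola with no induction on scales, iteration or parabolic rescaling. For each height we group the caps into blocks suited to that height and apply Fefferman--C\'ordoba orthogonality twice. The argument is self-contained and bounds the decoupling constant by $10^{39}(\log\frac1\delta)^{7/3}$. This contains the explicit estimate that Li obtained from efficient congruencing.
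\end{abstract}

\maketitle

\section{Introduction}
Write $e(a) := e^{2\pi i a}$. An integrable function $g$ on $[0,1]$ and an interval $J \subset [0,1]$ determine the function
\[
(\E_J g)(x) := \int_J g(s)\,e(sx_1 + s^2x_2)\,ds, \qquad x \in \R^2.
\]
To an axis-parallel square $B$ with center $c_B$ and side $R$ we attach the weight $w_B(x) := (1 + |x - c_B|/R)^{-100}$. When $1/\delta \in \N$, we denote by $P_\delta$ the partition of $[0,1]$ into intervals of length $\delta$. The decoupling constant $D(\delta)$ is the least number for which
\[
\nms{\E_{[0,1]}g}_{L^6(B)} \leq D(\delta)\Big(\sum_{J \in P_\delta}\nms{\E_J g}_{L^6(w_B)}^2\Big)^{1/2}
\]
holds for every $g$ and every $B$ of side $\delta^{-2}$.

The estimate $D(\delta) \lsm_\varepsilon \delta^{-\varepsilon}$ is due to Bourgain and Demeter \cite{bd}. Li \cite{li} found a proof modeled on efficient congruencing, along with the explicit bound \eqref{libound} below. Shorter accounts of that method appear in \cite{glyzk, tao}. Guth, Maldague and Wang \cite{gmw} reduced the loss to a power of $\log\frac1\delta$ by the high-low method. Refinements of their argument have since settled the discrete restriction problem for the parabola \cite{dfggl, ly} and reduced the decoupling loss to a single logarithm \cite{du}. Cushman, Demeter and Wu \cite{cdw1, cdw2} introduced another approach, based on the order of the points on the curve.

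Each of these proofs either solves a recursion for the unknown constant or prunes the function successively at all intermediate scales. Our purpose is to show that neither is necessary.

\begin{thm}\label{main}
If $1/\delta \in \N$ and $\delta \leq 1/100$, then
\[
D(\delta) \leq 10^{39}\Big(\log\frac1\delta\Big)^{7/3}.
\]
In particular, if $\delta < e^{-200^{200}}$, then
\begin{equation}\label{libound}
D(\delta) \leq \exp\Big(30\frac{\log\frac1\delta}{\log\log\frac1\delta}\Big).
\end{equation}
\end{thm}

Inequality \eqref{libound} is \cite[Theorem 1.1]{li}. The exponent $7/3$ is larger than the one in \cite{du}, and we have not tried to lower it. Some power of the logarithm is needed, by an example of Bourgain \cite{bourgain}.

\subsection{Notation and auxiliary functions}
Fix $\delta$ as in Theorem \ref{main}. Put $L := \log\frac1\delta$ and let $K$ be the least integer with $2^{K-1}\delta \geq 1$, so that $L \leq K \leq 2L$. Norms are taken over $\R^2$ unless a domain is shown, and $v_+ := \max(v,0)$. The \emph{spectrum} of a function is the support of its Fourier transform. All functions with compact spectrum below lie in $L^2$, and hence in $L^p$ for $2 \leq p \leq \infty$.

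Let $\gamma(c) := (c, c^2)$ and define the cap
\[
\theta(c, r) := \gamma(c) + \{(a,b) : |a| \leq r,\ |b - 2ca| \leq r^2\}.
\]
For an interval $I$ with center $c_I$, put $\theta_I := \theta(c_I, |I|)$. Then
\begin{equation}\label{nest}
J \subset I \quad\Longrightarrow\quad \theta_J \subset \theta_I.
\end{equation}
Indeed, let $h = c_J - c_I$, so that $|h| + |J| \leq |I|$. If $\gamma(c_J) + (a,b) = \gamma(c_I) + (a',b')$, then $a' = a + h$ and $b' - 2c_Ia' = (b - 2c_Ja) + 2ha + h^2$. For a point of $\theta_J$ these are at most $|h| + |J|$ and $(|h| + |J|)^2$ in absolute value.

Parallelograms are dilated about their centers. We use two auxiliary functions, for which formulas are given in Section \ref{explicit}. Each parallelogram $Q$ has a kernel $\psi_Q$ such that
\begin{equation}\label{psi}
1_{\frac23 Q} \leq \wh{\psi_Q} \leq 1_Q, \qquad \nms{\psi_Q}_1 \leq 5,
\end{equation}
and $|\psi_Q|$ does not change when $Q$ is translated. Each square $B$ of side $\delta^{-2}$ has a function $\eta_B$, with spectrum in $[-\delta^2/8, \delta^2/8]^2$, such that
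\begin{equation}\label{eta}
\tfrac12 1_B \leq |\eta_B| \leq 10^{34}w_B^{1/6}.
\end{equation}

\subsection{Outline of the proof of Theorem \ref{main}}
We ignore powers of $L$ in this subsection. Let $F = \sum_J f_J$, where $f_J$ has spectrum in $\theta_J$. A routine decomposition by amplitude reduces the theorem to showing that
\[
\sum_J |f_J|^2 \leq 1 \quad\Longrightarrow\quad \int |F|^6 \lsm m^2, \qquad\text{where } m := \sum_J \nms{f_J}_4^2.
\]
To study the points where $|F|^2$ exceeds $M$, we group the intervals $J$ into about $M$ blocks $\tau$, each carrying about $1/M$ of the mass $m$. Blocks of different lengths are treated separately. With $F_\tau = \sum_{J \subset \tau} f_J$ and $S = \sum_\tau |F_\tau|^2$, the whole argument is the chain
\begin{equation}\label{chain}
\int (|F|^2 - CM)_+^2 \lsm \int_{S > C} S^2 \lsm \frac{m^2}{M}.
\end{equation}
The first inequality is the $L^4$ square function estimate for the blocks, with the bounded part of $S$ removed. The second is the same orthogonality for the original caps. Where $S$ is large, its off-diagonal terms $f_J\ov{f_{J'}}$ dominate, and only a proportion $1/M$ of all pairs $J, J'$ share a block. Integrating \eqref{chain} in $M$ gives the sixth moment.

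\subsection{Comparison with earlier proofs}
The orthogonality we use is that of Fefferman \cite{fefferman} and C\'ordoba \cite{cordoba}. Sorting pairs of caps by their distance, and playing $L^2$ orthogonality against an $L^\infty$ bound, follows Tao, Vargas and Vega \cite{tvv}. The amplitude decomposition is a form of the usual pigeonholing of wave packets, as in \cite{bd, gmw}.

The idea that a large square function is dominated by its oscillating part comes from the high-low method, and \cite[Section 2]{gmw} is the closest precedent for \eqref{chain}. Lemma \ref{trunc} below is also in the spirit of the amplitude-dependent estimates in \cite{gm}. In \cite{gmw} the oscillating part is estimated through $\nms{F_\tau}_\infty$, and controlling that norm requires pruning at every scale. We estimate it directly by the $L^4$ norms of the $f_J$, having chosen the blocks to make this estimate small.

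Blocks determined by mass rather than length are the basis of \cite{cdw1}. That paper bounds a sixth moment by, in effect, $M\int S^3$. It then uses the Hilbert transform and Riesz--Thorin interpolation to control $\int S^3$ by the sixth moments of the blocks, which leads to a recursion. Its extension to decoupling is \cite{cdw2}, for which we rely on the description in \cite{ly}. Choosing $M$ after the height lets us replace $\int S^3$ by an $L^2$ quantity, which needs no inductive hypothesis. This choice, and the resulting chain \eqref{chain}, are what we believe to be new.

\subsection{Overview}
Section \ref{proof} proves Theorem \ref{main} in four lemmas. Section \ref{explicit} verifies \eqref{psi} and \eqref{eta}. No result from the papers cited above is used.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Chords of the parabola}
Let $r \geq \delta$, and let $\mc{C} \subset \R$ be a set of diameter at most $1$ whose points are at least $r$ apart. Call an ordered pair $(c,c')$ of its points \emph{near} if $|c - c'| < 6r$, and \emph{far} otherwise. Each point is near at most $11$ points, counting itself. So for any numbers $u_c$,
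\begin{equation}\label{near}
\sum_{\text{near}} |u_c||u_{c'}| \leq 11\sum_c |u_c|^2.
\end{equation}
The \emph{type} of a far pair is the unique $(d,z)$ with
\[
d \in \{6r, 12r, 24r, \ldots\}, \quad d \leq |c - c'| < 2d, \qquad z \in d\Z, \quad z \leq c < z + d.
\]
Thus $|c - z| \leq d$ and $|c' - z| \leq 3d$, and at most $K$ values of $d$ occur. To a far pair we assign the parallelogram
\[
Q_{c,c'} := \gamma(c) - \gamma(c') + \{(a,b) : |a| \leq 3r,\ |b - 2za| \leq 15rd\}.
\]
Pairs of the same type receive translates of one parallelogram.

\begin{lemma}[Orthogonality]\label{orth}
For every far pair, $\theta(c,r) - \theta(c',r) \subset \frac23 Q_{c,c'}$. Moreover, if each $v_{c,c'} \in L^2$ has spectrum in $Q_{c,c'}$, then
\[
\Big\|\sum_{\mathrm{far}} v_{c,c'}\Big\|_2 \leq 21\Big(\sum_{\mathrm{far}} \nms{v_{c,c'}}_2^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
A point $\gamma(c) + (a,b)$ of $\theta(c,r)$ has $|a| \leq r$ and $|b - 2za| \leq r^2 + 2rd$. For $\theta(c',r)$ the corresponding bounds are $r$ and $r^2 + 6rd$. Since $2r^2 + 8rd \leq 10rd$, the inclusion follows.

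Now let $\xi = \gamma(c) - \gamma(c') + (a,b)$ lie in $Q_{c,c'}$. Then $|\xi_1 - (c - c')| \leq 3r$, so $|\xi_1| \geq d/2$. Also
\[
|\xi_2 - (c + c')\xi_1| = |(b - 2za) + (2z - c - c')a| \leq 27rd,
\]
so $|\xi_2/\xi_1 - (c + c')| \leq 54r$. Hence $\xi$ confines $c$ to an interval of length $57r$, and $\xi$ and $c$ together confine $c'$ to an interval of length $6r$. No point therefore lies in more than $58 \cdot 7 < 21^2$ of the $Q_{c,c'}$. Plancherel's theorem and the Cauchy--Schwarz inequality give the estimate.
\end{proof}

\subsection{A truncated Fefferman--C\'ordoba inequality}
The case $\lambda = 0$ of the next lemma is the classical $L^4$ square function estimate.

\begin{lemma}\label{trunc}
Let $\mc{C}$ be as above, with at most $M$ points, where $M \geq 1$. Suppose $u_c$ has spectrum in $\theta(c,r)$ for each $c \in \mc{C}$, and put $S := \sum_c |u_c|^2$. Then for all $\lambda \geq 0$,
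\[
\Big\|\Big(\big|\sum_c u_c\big|^2 - 50KM\lambda\Big)_+\Big\|_2 \leq 32\,\nms{S1_{\{S > \lambda\}}}_2.
\]
\end{lemma}
\begin{proof}
Let $\Omega := \{S > \lambda\}$, and write $\psi_{c,c'}$ for the kernel of $Q_{c,c'}$. By Lemma \ref{orth} and \eqref{psi}, every far pair satisfies $u_c\ov{u_{c'}} = \psi_{c,c'} * (u_c\ov{u_{c'}})$. Hence $\sum_{\text{far}} u_c\ov{u_{c'}} = V + W$, where
\[
V := \sum_{\text{far}} \psi_{c,c'} * (u_c\ov{u_{c'}}1_{\Omega}), \qquad
W := \sum_{\text{far}} \psi_{c,c'} * (u_c\ov{u_{c'}}1_{\R^2 \setminus \Omega}).
\]
Lemma \ref{orth} and the bound $|\wh{\psi_{c,c'}}| \leq 1$ give
\[
\nms{V}_2^2 \leq 21^2\sum_{c,c'}\int_\Omega |u_c|^2|u_{c'}|^2 = 21^2\int_\Omega S^2.
\]

We bound $W$ one type at a time. Let $M_{d,z}$ be the number of points of $\mc{C}$ within $3d$ of $z$. Outside $\Omega$, the Cauchy--Schwarz inequality gives
\[
\sum_{\text{type }(d,z)} |u_c||u_{c'}| \leq \Big(\sum_{|c - z| \leq 3d} |u_c|\Big)^2 \leq M_{d,z}\,\lambda.
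\]
All pairs of this type have the same $|\psi_{c,c'}|$, whose integral is at most $5$. Together they therefore contribute at most $5M_{d,z}\lambda$ to $|W|$. For each $d$ we have $\sum_{z \in d\Z} M_{d,z} \leq 7M$, and so $|W| \leq 35KM\lambda$ everywhere.

By \eqref{near}, the near pairs contribute at most $11S \leq 11\lambda + 11S1_\Omega$. Altogether
\[
\big|\sum_c u_c\big|^2 \leq 50KM\lambda + 11S1_\Omega + |V|,
\]
and the lemma follows from the bound on $\nms{V}_2$.
\end{proof}

\subsection{Choosing the blocks}
We now prove \eqref{chain} and integrate it.

\begin{lemma}\label{key}
Suppose $f_J$ has spectrum in $\theta_J$ for each $J \in P_\delta$. Then
\[
\Big\|\sum_J f_J\Big\|_6^6 \leq 10^{11}K^8\,\Big\|\sum_J |f_J|^2\Big\|_\infty\Big(\sum_J \nms{f_J}_4^2\Big)^2.
\]
\end{lemma}
\begin{proof}
By homogeneity we may assume $\nms{\sum_J |f_J|^2}_\infty = 1$. For an interval $I$ put
\[
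F_I := \sum_{J \subset I} f_J, \qquad m(I) := \sum_{J \subset I}\nms{f_J}_4^2,
\]
and let $F := F_{[0,1]}$ and $m := m([0,1])$.

Fix a real number $M \geq 1$, and call $I$ \emph{heavy} if $m(I) > 2m/M$. Starting from $[0, 2^{K-1}\delta]$, bisect heavy intervals longer than $\delta$ until none is left. The resulting intervals that contain a member of $P_\delta$ are the \emph{blocks}. They have two properties.
\begin{enumerate}
\item[(a)] A block containing two members of $P_\delta$ is not heavy.
\item[(b)] At most $M$ blocks have any given length.
\end{enumerate}
Property (b) is clear if no bisection took place. Otherwise every block is half of a heavy interval, and fewer than $M/2$ nonoverlapping intervals can be heavy.

For $0 \leq k < K$, let $\mc{T}_k$ be the set of blocks of length $2^k\delta$, and put
\[
F_k := \sum_{\tau \in \mc{T}_k} F_\tau, \qquad
S_k := \sum_{\tau \in \mc{T}_k} |F_\tau|^2 = \sum_{\tau \in \mc{T}_k}\ \sum_{J, J' \subset \tau} f_J\ov{f_{J'}}.
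\]
In the last sum, classify the pairs $(J,J')$ as near or far according to their centers, with $r = \delta$. Let $H_k$ be the contribution of the far pairs. By \eqref{near} we have $S_k \leq 11 + |H_k|$, so $S_k \leq 2|H_k|$ wherever $S_k > 22$. Lemma \ref{orth}, the bound $\nms{f_J\ov{f_{J'}}}_2 \leq \nms{f_J}_4\nms{f_{J'}}_4$ and property (a) give
\[
\nms{H_k}_2^2 \leq 21^2\sum_{\substack{\tau \in \mc{T}_k\\ \text{not heavy}}} m(\tau)^2 \leq 21^2 \cdot \frac{2m^2}{M}.
\]
By \eqref{nest} and (b), Lemma \ref{trunc} applies to the functions $F_\tau$, $\tau \in \mc{T}_k$, with $r = 2^k\delta$. Taking $\lambda = 22$, we obtain
\[
\nms{(|F_k|^2 - 1100KM)_+}_2 \leq 64\nms{H_k}_2 \leq 2000\,mM^{-1/2}.
\]
Put $T := 1100K^3$. Since $|F|^2 \leq K\sum_k |F_k|^2$, the triangle inequality now yields
\begin{equation}\label{tail}
\nms{(|F|^2 - TM)_+}_2 \leq 2000K^2\,mM^{-1/2} \qquad\text{for all } M \geq 1.
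\end{equation}

The left side of \eqref{tail} vanishes for $M \geq 1/\delta$, because $|F|^2 \leq 1/\delta$. For $0 \leq M < 1$ it is at most $\nms{|F|^2}_2 \leq 32\nms{\sum_J |f_J|^2}_2 \leq 32m$, by Lemma \ref{trunc} with $r = \delta$ and $\lambda = 0$. Finally $v^3 = 3T\int_0^\infty (v - TM)_+^2\,dM$ for $v \geq 0$, so
\[
\nms{F}_6^6 \leq 3Tm^2\Big(32^2 + 4 \cdot 10^6K^4\int_1^{1/\delta}\frac{dM}{M}\Big) \leq 10^{11}K^8m^2. \qedhere
\]
\end{proof}

\subsection{The logarithmic bound}
It remains to replace the $L^\infty$ and $L^4$ norms in Lemma \ref{key} by $L^6$ norms.

\begin{lemma}\label{amp}
Suppose $f_J$ has spectrum in $\frac23\theta_J$ for each $J \in P_\delta$, and let $B$ be a square of side $\delta^{-2}$. Then
\[
\Big\|\sum_J f_J\Big\|_{L^6(B)} \leq 10^4L^{7/3}\Big(\sum_J \nms{f_J}_6^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Put $a_J := \nms{f_J}_6$ and normalize so that $\sum_J a_J^2 = 1$. The spectrum of $f_J^3$ has area at most $36\delta^3 \leq 1$. The Cauchy--Schwarz inequality and Plancherel's theorem then give $\nms{f_J^3}_\infty \leq \nms{f_J^3}_2$, that is, $|f_J| \leq a_J$.

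For $\lambda \in \{2^{-i} : 0 \leq i < 2K\}$ define
\[
f_{J,\lambda} := \psi_{\theta_J} * \big(f_J1_{\{\lambda a_J/2 < |f_J| \leq \lambda a_J\}}\big).
\]
This function has spectrum in $\theta_J$. By \eqref{psi} and Young's inequality,
\[
\nms{f_{J,\lambda}}_\infty^2 \leq 25\lambda^2a_J^2, \qquad
\nms{f_{J,\lambda}}_4^2 \leq 25\Big(\frac{4}{\lambda^2a_J^2}\int |f_J|^6\Big)^{1/2} = \frac{50a_J^2}{\lambda}.
\]
(We discard any $J$ with $a_J = 0$.) The powers of $\lambda$ cancel in Lemma \ref{key}, and we get
\[
\Big\|\sum_J f_{J,\lambda}\Big\|_6 \leq (10^{11}K^8 \cdot 25 \cdot 50^2)^{1/6} \leq 500K^{4/3}.
\]

Since $f_J = \psi_{\theta_J} * f_J$ and $2^{-2K} \leq \delta^2$, we have $|f_J - \sum_\lambda f_{J,\lambda}| \leq 5\delta^2a_J$. These errors sum to at most $5\delta^{3/2}$, so their sum has $L^6(B)$ norm at most $5\delta^{5/6} \leq 1$. There are $2K$ values of $\lambda$, and therefore
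\[
\Big\|\sum_J f_J\Big\|_{L^6(B)} \leq 1 + 1000K^{7/3} \leq 10^4L^{7/3}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $g$ and $B$, let $f_J := \eta_B\,\E_Jg \in L^2$. A point of its spectrum has the form $\gamma(s) + v$ with $s \in J$ and $|v_1|, |v_2| \leq \delta^2/8$. If we write this point as $\gamma(c_J) + (a,b)$, then
\[
|a| \leq \frac\delta2 + \frac{\delta^2}{8} \leq \frac23\delta, \qquad
|b - 2c_Ja| = |(s - c_J)^2 + v_2 - 2c_Jv_1| \leq \frac58\delta^2.
\]
So $f_J$ has spectrum in $\frac23\theta_J$. By \eqref{eta} and Lemma \ref{amp},
\[
\nms{\E_{[0,1]}g}_{L^6(B)} \leq 2\Big\|\sum_J f_J\Big\|_{L^6(B)}
\leq 2 \cdot 10^{38}L^{7/3}\Big(\sum_J \nms{\E_Jg}_{L^6(w_B)}^2\Big)^{1/2}.
\]
This is the first assertion. If $L > 200^{200}$, then $10^{39}L^{7/3} \leq L^3$. Since $(\log L)^2 \leq L$, we also have $L^3 \leq \exp(30L/\log L)$, which proves \eqref{libound}.
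\end{proof}

\section{Explicit auxiliary functions}\label{explicit}

\subsection{The kernel $\psi_Q$}
We use a kernel of de la Vall\'ee Poussin type. Write $Q = \zeta + Q_0$ with $Q_0$ centered at the origin, and set
\[
\wh{\psi_Q}(\xi) := |\tfrac16Q_0|^{-1}\big(1_{\frac56Q_0} * 1_{\frac16Q_0}\big)(\xi - \zeta).
\]
This function takes values in $[0,1]$, equals $1$ on $\frac23Q$, and vanishes outside $Q$. Changing $\zeta$ only modulates $\psi_Q$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\nms{\psi_Q}_1 \leq |\tfrac16Q_0|^{-1}|\tfrac56Q_0|^{1/2}|\tfrac16Q_0|^{1/2} = 5.
\]

\subsection{The cutoff $\eta_B$}
Put $y := \delta^2(x - c_B)/25$ and
\[
\eta_B(x) := \Big(\frac{\sin y_1}{y_1} \cdot \frac{\sin y_2}{y_2}\Big)^{17}.
\]
Its spectrum lies in $[-\rho, \rho]^2$ with $\rho = 17\delta^2/(50\pi) < \delta^2/8$. On $B$ we have $|y_1|, |y_2| \leq 1/50$, so the inequality $(\sin t)/t \geq 1 - t^2/6$ gives $\eta_B \geq 1/2$ there. Finally $|(\sin t)/t| \leq 2/(1 + |t|)$, and hence
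\[
|\eta_B(x)| \leq \Big(\frac{4}{1 + |y|}\Big)^{17} \leq \Big(\frac{100}{1 + \delta^2|x - c_B|}\Big)^{17} \leq 10^{34}w_B(x)^{1/6}.
\]

\begin{thebibliography}{99}
\bibitem{bourgain} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.
\bibitem{bd} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.
\bibitem{cordoba} A. C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. \textbf{99} (1977), 1--22.
\bibitem{cdw1} A. Cushman, C. Demeter and S. Wu, \emph{Near optimal three-fold additive energy bound for points on convex curves}, arXiv:2608.12316.
\bibitem{cdw2} A. Cushman, C. Demeter and S. Wu, \emph{Diameter-free reverse inequalities and superorthogonality}, arXiv:2609.13105.
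\bibitem{dfggl} Y. Deng, C. Fan, S. Guo, Z. Guo and Y. Luo, \emph{Sharp Strichartz estimates on the one-dimensional torus}, arXiv:2609.18670.
\bibitem{du} J. Du, \emph{Parabola decoupling inequalities with constant loss}, arXiv:2612.14426.
\bibitem{fefferman} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. \textbf{15} (1973), 44--52.
\bibitem{glyzk} S. Guo, Z. K. Li, P.-L. Yung and P. Zorin-Kranich, \emph{A short proof of $\ell^2$ decoupling for the moment curve}, Amer. J. Math. \textbf{143} (2021), 1983--1998.
\bibitem{gm} L. Guth and D. Maldague, \emph{Amplitude dependent wave envelope estimates for the cone in $\R^3$}, arXiv:2206.01093.
\bibitem{gmw} L. Guth, D. Maldague and H. Wang, \emph{Improved decoupling for the parabola}, J. Eur. Math. Soc. \textbf{26} (2024), 875--917.
\bibitem{li} Z. K. Li, \emph{An $l^2$ decoupling interpretation of efficient congruencing: the parabola}, Rev. Mat. Iberoam. \textbf{37} (2021), 1761--1802.
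\bibitem{ly} Z. K. Li and P.-L. Yung, \emph{An improved high-low method for the parabola}, arXiv:2609.33949.
\bibitem{tao} T. Tao, \emph{247B, Notes 2: Decoupling theory}, online lecture notes, 2020.
\bibitem{tvv} T. Tao, A. Vargas and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. \textbf{11} (1998), 967--1000.
\end{thebibliography}
\end{document}
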